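\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}

\title[A ratio renewal theorem]{A ratio renewal theorem and regular variation of the supremum of a perturbed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition for the ratio form of Blackwell's theorem, assuming neither a finite mean nor any regularity of the right tail. In particular, an aperiodic recurrent renewal sequence satisfies $u_{n+1}/u_n\to1$ if and only if $f_n=o(u_n)$. This characterizes the strong ratio limit property of recurrent Markov chains. An analogous criterion holds for Green functions of random walks in every dimension.

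We use the renewal theorem to decide when the supremum of a perturbed random walk, or a perpetuity, has a regularly varying tail, without the Kesten--Goldie condition $\E A^\alpha\log A<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Renewal theorems}
Tail probabilities in many stochastic models solve an equation $g=\psi+\mu\ast g$ and have the form $g=H\ast\psi$, where $H=\sum_{n\ge0}\mu^{\ast n}$. If $\mu$ is a non-arithmetic probability with finite positive mean, Blackwell's theorem says that far to the right $H$ is close to a multiple of Lebesgue measure. The key renewal theorem turns this into asymptotics of $g$, and Damek and Ko{\l}odziejek \cite{DK18} extended it to a class of non-integrable $\psi$.

Here we remove the hypothesis on the mean. If the mean is infinite, or if $\mu$ is defective, then $H(x+I)\to0$ for bounded intervals $I$, and the natural substitute for Blackwell's theorem is
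\begin{equation}\label{ratio}
\frac{H(x+I)}{H(x+J)}\to\frac{|I|}{|J|}\qquad\mbox{as }x\to\infty.
\end{equation}
For $\mu$ on the positive integers write $f_n=\mu(\{n\})$ and $u_n=H(\{n\})$, so that
\begin{equation}\label{seq}
u_0=1,\qquad u_n=\sum_{j=1}^nf_ju_{n-j}.
\end{equation}
The question is then whether $u_{n+1}/u_n\to1$.

This question goes back to de Bruijn and Erd\H{o}s \cite{BE51,BE53}, and the answer can be negative. Orey \cite{Orey} showed that for a recurrent Markov chain it is equivalent to the strong ratio limit property. Garsia, Orey and Rodemich \cite{GOR} proved convergence when $\sum f_n=1$ and $\limsup f_{n+1}/f_n\le1$; see also \cite{Gar63}. Exact asymptotics of $u_n$ are known for special classes of laws. For regularly varying tails, the work of Garsia and Lamperti \cite{GL} and Erickson \cite{Eri} was completed by the criterion of Caravenna and Doney \cite{CD}. For defective subexponential sequences see \cite{CNW}. For a general probability $(f_n)$, convergence of the ratio can be restated as
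\begin{equation}\label{tight}
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{u_n}\sum_{N<j\le n}f_ju_{n-j}=0,
\end{equation}
but this requires control of a whole convolution.

We show that only the last term of this sum has to be checked. For every aperiodic probability $(f_n)$,
\begin{equation}\label{main}
\frac{u_{n+1}}{u_n}\to1\qquad\mbox{if and only if}\qquad\frac{f_n}{u_n}\to0.
\end{equation}
More generally, let $(f_n)$ be any aperiodic non-negative sequence for which $\sum u_nz^n$ has radius of convergence $\gamma>0$. Then $u_{n+1}/u_n$ converges if and only if $\gamma f_{n+1}-f_n=o(u_n)$ (Corollary \ref{corseq}). Both statements follow from Theorem \ref{line}, which characterizes \eqref{ratio} for proper and defective measures on $\R$ and $\Z$. To our knowledge the sufficiency of these conditions is new. They still involve $H$, but only through a lower bound, which is usually easy to obtain (Remark \ref{remex}).

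The difficulty is that inserting $f_j\le\eps u_j$ into \eqref{tight} loses a factor equal to the mean number of steps of a path from $0$ to $n$, which is unbounded. We avoid this loss as follows. The steps of such a path are exchangeable, so it is enough to treat a long step which is outranked by a fixed fraction of the other steps. When that step is replaced by a path with the same endpoints, the place where the inserted path ends can be recovered, on average, up to a bounded number of choices. This gives Proposition \ref{key}, the main new tool. The remaining ingredients are classical: compactness arguments in the spirit of \cite{Orey,GOR} and the Choquet--Deny theory.

\subsection{Supremum of a perturbed random walk}
Let $(A_n,B_n)_{n\ge1}$ be independent copies of a pair $(A,B)$ of non-negative random variables, and let
\begin{equation}\label{defR}
R=\sup_{n\ge1}A_1\cdots A_{n-1}B_n.
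\end{equation}
Thus $\log R$ is the supremum of a perturbed random walk. Suppose that $\log A$ is non-arithmetic, $\E A^\alpha=1$ and $\rho=\E A^\alpha\log A<\infty$. If $\E B^\alpha<\infty$, then $x^\alpha\P(R>x)$ converges \cite{Gol91}; for perpetuities see also \cite{Kes73}. If $L(x)=x^\alpha\P(B>x)$ is slowly varying, $\E B^\alpha=\infty$ and a mixed moment is finite, then $x^\alpha\P(R>x)\sim\rho^{-1}\int_0^xt^{-1}L(t)\dd t$ \cite{DK18}. The same holds for perpetuities and related recursions \cite{DK20}.

When $\rho=\infty$ or $\E A^\alpha<1$, regular variation of the tail has been obtained under regular variation or subexponentiality assumptions on the law of $A$. See Korshunov \cite{Kor05}, Kevei \cite{Kev16}, and Damek and Dyszewski \cite{DD}. Our renewal theorem replaces such assumptions by an exact criterion. If $\E A^\alpha=1$ and $\E B^{\alpha+\eps}<\infty$, then (Theorem \ref{light})
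\[
\P(R>x)\mbox{ is regularly varying}\quad\mbox{if and only if}\quad\P(A>x)=o(\P(R>x)),
\]
and in that case we find its asymptotics. The same theorem treats $\E A^\alpha<1$. Theorem \ref{heavy} allows heavy-tailed $B$. It shows in particular that regular variation in the setting of \cite{DK18} persists for $\rho=\infty$ as long as \eqref{ratio} holds. Both theorems also cover perpetuities.

\subsection{Green functions in higher dimensions}
For a transient random walk on $\Z^d$, the limits of $H(\{x+y\})/H(\{x\})$ as $|x|\to\infty$ make up the Martin boundary. They are known for walks with a drift under exponential moment conditions \cite{NS}. For centred walks they are known under finite variance if $d=3$ \cite[P26.1]{Spi}, and under higher moments if $d\ge4$ \cite{Uch}. In general these limits need not be harmonic functions. Our method does not use the order of the line, and Theorem \ref{dim} shows that all of them are harmonic if and only if $\mu(\{x\})=o(H(\{x\}))$.

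\section{Preliminaries}

\subsection{Regular variation}
We write $v=o(w)$ if for every $\eps>0$ one has $|v|\le\eps w$ eventually. The letter $C$ denotes constants whose values may change.

An eventually positive measurable function $v$ on $\R$ or $\Z$ is called \emph{flat} if $v(x+t)\sim v(x)$ as $x\to\infty$, for every $t$. On $\R$ this means that $v\circ\log$ is slowly varying. The convergence is then locally uniform in $t$. Let $v$ be flat and let $w\ge0$ be bounded, with $w=O(v)$ at $+\infty$. By Potter's theorem \cite[Theorem 1.5.6]{BGT}, for every $\delta>0$ there are $C$ and $x_0$ such that
\begin{equation}\label{potter}
w(x+t)\le Ce^{\delta|t|}v(x)\qquad\mbox{for all $x\ge x_0$ and all $t$}.
\end{equation}
For $x+t<x_0$ this uses the boundedness of $w$ and $v(x_0)\le Ce^{\delta(x-x_0)}v(x)$.

\subsection{Renewal theory}
Let $\G$ be $\R^d$ or $\Z^d$, with the norm $|x|=\sum|x_i|$. Let $\ell$ be Lebesgue or counting measure, and let $Q=[0,1)^d\cap\G$. For a measure $\nu$ on $\G$ put $\nu_x=\nu(x+\cdot)$ and $\nu\ast\phi(x)=\int\phi(x-y)\nu(\dd y)$. Limit points of measures are always taken in the vague topology.

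Throughout, $\mu$ is a measure on $\G$ with total mass $\theta\in(0,1]$, and $H=\sum_{n\ge0}\mu^{\ast n}$ is locally finite. For $a>0$ set
\[
u(x)=H(x+Q),\qquad e_a(x)=e^{-a|x|},\qquad G_a=H\ast e_a.
\]
By the strong Markov property $u\le H(Q-Q)$, so $u$ and $G_a$ are bounded. Moreover,
\begin{equation}\label{Geq}
G_a=e_a+\mu\ast G_a,\qquad u\le e^{ad}G_a.
\end{equation}
Let $\mathcal C_a$ be the class of positive functions $\Phi$ such that $\Phi(x)\le e^{a|x-y|}\Phi(y)$ for all $x,y$. Both $e_a$ and $G_a$ belong to $\mathcal C_a$.

We use three classical results.

\emph{Deny's theorem} \cite{Deny}. Suppose that the support of $\mu$ generates a dense subgroup of $\G$. Then every non-negative Radon measure $\eta$ with $\eta\ast\mu=\eta$ has a density with respect to $\ell$. This density is a non-negative mixture of the functions $e^{\langle s,\cdot\rangle}$ for which $\int e^{-\langle s,y\rangle}\mu(\dd y)=1$.

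\emph{Wiener's theorem} \cite[Section 4.8]{BGT}. If $\psi\in L^1(\R)$ has a nowhere vanishing Fourier transform, $w$ is bounded and continuous, and $\psi\ast w=0$, then $w=0$.

\emph{Hoeffding's inequality} \cite{Hoe}. Let $X$ be the number of marked items in a sample of size $n$ drawn without replacement. Then each of the events $X\ge\E X+\delta n$ and $X\le\E X-\delta n$ has probability at most $e^{-2\delta^2n}$.

\section{Renewal theorems}

Let first $\G=\R$ or $\Z$, and put $\widehat\mu(s)=\int e^{sy}\mu(\dd y)\in(0,\infty]$. We assume that
\begin{equation}\label{norm}
\widehat\mu(-s_0)<1\mbox{ for some }s_0>0,\qquad\widehat\mu(s)>1\mbox{ for all }s>0.
\end{equation}
The first condition gives $\int e^{-s_0y}H(\dd y)<\infty$, so $H$ is locally finite. The second is a normalization which excludes exponential decay of $H$. A probability satisfies \eqref{norm} if its mean lies in $(0,\infty]$ and its left tail decays exponentially. This includes all probabilities on $[0,\infty)$ other than $\delta_0$.

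\begin{theorem}\label{line}
Let $\G=\R$ or $\Z$. Assume \eqref{norm} and that the support of $\mu$ generates a dense subgroup of $\G$. The following statements, in which $x\to+\infty$, are equivalent.
\begin{itemize}
\item[\rm(i)] $H(x+I)/u(x)\to\ell(I)$ for every bounded interval $I$.
\item[\rm(ii)] $\mu(x+t+I)-\mu(x+I)=o(u(x))$ for every $t\in\G$ and every bounded interval $I$.
\item[\rm(iii)] For some $b>0$, every limit point of $\mu_x/G_b(x)$ is a multiple of $\ell$, possibly zero.
\end{itemize}
If $\mu$ is a probability, they are also equivalent to
\begin{itemize}
\item[\rm(iv)] $\mu(x+Q)=o(u(x))$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corseq}
Let $f_n\ge0$ for $n\ge1$, with $\gcd\{n:f_n>0\}=1$. Define $u_n$ by \eqref{seq} and suppose that $\sum u_nz^n$ has radius of convergence $\gamma>0$. Then $u_{n+1}/u_n$ converges if and only if
\[
\gamma f_{n+1}-f_n=o(u_n).
\]
If $\sum f_n\gamma^n=1$, this is also equivalent to $f_n=o(u_n)$. In particular, \eqref{main} holds whenever $\sum f_n=1$.
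\end{corollary}

Consider an irreducible, aperiodic, recurrent Markov chain on a countable set, with invariant measure $\pi$. Its strong ratio limit property says that $p^{(n+m)}_{ij}/p^{(n)}_{kl}\to\pi_j/\pi_l$ for all states and all $m$. By Corollary \ref{corseq} and Orey's theorem \cite{Orey}, it holds if and only if, for some state, the probability of a first return at time $n$ is negligible compared with the probability of a return at time $n$.

\begin{remark}\label{remex}
Let $\mu$ be a probability on $[0,\infty)$.

(1) Since $u_n\ge\sum_{t\le N}u_tf_{n-t}$ and $\sum u_t=\infty$, the theorem of \cite{GOR} follows at once. It is even enough that $\inf_{t\ge1}\liminf_nf_{n-t}/f_n>0$.

(2) Suppose that $\overline F(x)=\mu((x,\infty))$ is regularly varying with index $-\kappa\in(-1,0)$. Then $\liminf x\overline F(x)u(x)>0$ \cite{GL,Eri}. Hence (i) holds whenever $x\overline F(x)\mu(x+Q)\to0$. This covers laws for which the strong renewal theorem of \cite{CD} fails. For example, let $\kappa<1/2$ and let the density of $\mu$ be, for large $y$, equal to $\kappa y^{-1-\kappa}$ plus $j^{-\kappa/2}2^{(\kappa-1)j}$ on each $[2^j,2^j+j]$. Then $\overline F(x)\sim x^{-\kappa}$ and the condition holds. But $x\overline F(x)u(x)$ is unbounded, because
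\[
u(2^j+j-1)\ge j^{-\kappa/2}2^{(\kappa-1)j}H([0,j-1])\ge C^{-1}j^{\kappa/2}2^{(\kappa-1)j}.
\]

(3) Condition (iv) can fail. If $\mu=\sum_{j\ge1}2^{-j}\delta_{n_j}$, where $n_1=1$ and $n_j$ grows fast enough, then $f_{n_j}/u_{n_j}\to1$.
\end{remark}

For irreducible walks no condition on the tails is needed, and the dimension is arbitrary.

\begin{theorem}\label{dim}
Let $\mu$ be a probability on $\G=\R^d$ or $\Z^d$ whose support generates a dense subsemigroup, and let $H$ be locally finite. The following statements, in which $|x|\to\infty$, are equivalent.
\begin{itemize}
\item[\rm(i)] $\mu(x+Q)=o(u(x))$.
\item[\rm(ii)] Every limit point $\eta$ of $H_x/u(x)$ satisfies $\eta\ast\mu=\eta$.
\end{itemize}
If $\int e^{\langle s,y\rangle}\mu(\dd y)\ne1$ for all $s\ne0$, for instance if $\mu$ is centred or symmetric, they are also equivalent to $H_x/u(x)\to\ell$.
\end{theorem}

For a centred walk on $\Z^d$, $d\ge3$, with finite variance, the local limit theorem gives $u(x)\ge C^{-1}|x|^{2-d}$ for $x\ne0$. So the Martin boundary is a single point whenever $\mu(\{x\})=o(|x|^{2-d})$. For $d\le4$ this condition is automatic.

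Both theorems rest on the following inequality. It says that a small part of $\mu$ which is negligible compared with $H$ remains negligible after convolution with $H$.

\begin{proposition}\label{key}
Let $\G=\R^d$ or $\Z^d$, let $a,\eps>0$, and let $D$ be a Borel set such that
\begin{equation}\label{dom}
\int_D\Phi\,\dd\mu\le\eps\int\Phi\,\dd H\qquad\mbox{for all }\Phi\in\mathcal C_{2a}.
\end{equation}
Then for all $x\in\G$ and $c\in(0,1)$,
\[
\int_DG_a(x-y)\mu(\dd y)\le\Big(2c+4^{4/c}\mu(D)+\frac{28\,\eps}{c^2}\Big)G_a(x).
\]
\end{proposition}

Consequently, if sets $D_N$ satisfy \eqref{dom} with $\eps_N\to0$, and $\mu(D_N)\to0$, then
\begin{equation}\label{UI}
\lim_{N\to\infty}\ \sup_{x\in\G}\frac1{G_a(x)}\int_{D_N}G_a(x-y)\mu(\dd y)=0.
\end{equation}
If $D$ is a union of cubes $j+Q$, $j\in\Z^d$, on each of which $\mu(j+Q)\le\eps u(j)$, then \eqref{dom} holds with $e^{2ad}\eps$ in place of $\eps$.

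The results of this section are proved in Section \ref{proofs}.

\section{Tails of the supremum of a perturbed random walk}

\subsection{Notation and assumptions}
Write $\Pi_n=A_1\cdots A_n$ and $\Pi_0=1$. In this section we always assume the following.
\begin{itemize}
\item[(A-1)] $A\ge0$, and $\log A$ conditioned on $A>0$ is non-arithmetic.
\item[(A-2)] $\alpha=\sup\{s>0:\E A^s<1\}$ is positive and finite.
\item[(B-1)] $B\ge0$ and $\P(B>0)>0$.
\end{itemize}
By convexity and Fatou's lemma, $\E A^s<1$ for $0<s<\alpha$, $\E A^\alpha\le1$, and $\E A^s>1$ for $s>\alpha$. Hence $\Pi_n\to0$ a.s., and the measure
\[
\mu=\E\big[A^\alpha;\,A>0,\ \log A\in\cdot\,\big]
\]
satisfies the assumptions of Theorem \ref{line} with $\G=\R$ and $\theta=\E A^\alpha$.

Let $\Psi$ be a jointly measurable random map such that
\[
\max\{Ax,B\}\le\Psi(x)\le Ax+B,\qquad x\ge0.
\]
Let $R\ge0$ be finite and independent of $(\Psi,A,B)$, with $R\stackrel d=\Psi(R)$. The two extreme choices of $\Psi$ give the supremum \eqref{defR} and the perpetuity $\sum_n\Pi_{n-1}B_n$. The right tail of \eqref{defR} depends only on $\max\{B,0\}$, so for the supremum the assumption $B\ge0$ costs nothing.

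Iteration shows that $R$ is stochastically dominated by the perpetuity. Thus $\E R^s<\infty$ whenever $\E A^s<1$ and $\E B^s<\infty$. On the other hand, $\E R^s\ge\E A^s\,\E R^s$ forces $\E R^s=\infty$ for $s>\alpha$.

Following Goldie \cite{Gol91}, put
\[
g(x)=e^{\alpha x}\P(R>e^x),\qquad\psi(x)=e^{\alpha x}\P(AR\le e^x<\Psi(R)).
\]
We have $\mu^{\ast n}\ast g(x)=e^{\alpha x}\P(\Pi_nR>e^x)\to0$, where $R$ is independent of $\Pi_n$. Since $g=\psi+\mu\ast g$, it follows that
\begin{equation}\label{gH}
g=H\ast\psi.
\end{equation}

\subsection{Regular variation of the tail}

\begin{theorem}\label{light}
Let $\E B^{\alpha+\eps}<\infty$ for some $\eps>0$. Consider the statements
\begin{itemize}
\item[\rm(a)] $\P(A>tx)-t^{-\alpha}\P(A>x)=o(\P(R>x))$ for every $t>0$;
\item[\rm(b)] $\mu$ satisfies the equivalent conditions of Theorem \ref{line};
\item[\rm(c)] $\P(R>x)$ is regularly varying;
\item[\rm(d)] $\P(A>x)=o(\P(R>x))$.
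\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent. They imply {\rm(c)} and
\begin{equation}\label{asym}
x^\alpha\P(R>x)\sim\frac{\E[\Psi(R)^\alpha-(AR)^\alpha]}{\alpha}\,u(\log x),
\end{equation}
where the constant is positive and finite. Moreover:
\begin{itemize}
\item[\rm(i)] if $\E A^\alpha=1$, all four statements are equivalent;
\item[\rm(ii)] if $\E A^\alpha<1$ and $\E R^{\alpha+i\tau}\ne0$ for all $\tau\in\R$, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{itemize}
\end{theorem}

\begin{remark}
If $\E A^\alpha=1$ and $\rho<\infty$, then $u\to1/\rho$ and \eqref{asym} is Goldie's formula. The non-vanishing condition in (ii) is of the kind used in inverse problems for regular variation \cite{JMRS}. It always holds for the unperturbed supremum $R=\sup_{n\ge0}\Pi_n$, because $\log R$ is then a geometric sum of ladder heights.
\end{remark}

\begin{proof}
For $s>0$,
\begin{equation}\label{mellin}
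\int\psi(x)e^{(s-\alpha)x}\dd x=\frac1s\,\E[\Psi(R)^s-(AR)^s].
\end{equation}
Take $s=\alpha+b$ with a small $b\in(0,\min\{1,\alpha\})$. The variable under the expectation is at most $B^s$ if $s\le1$, and at most $C(B^s+(AR)^{s-1}B)$ if $s>1$. In the second case $\E R^{s-1}<\infty$, and H\"older's inequality gives
\[
\E A^{s-1}B\le(\E A^\alpha)^{(s-1)/\alpha}\big(\E B^{\alpha/(1-b)}\big)^{(1-b)/\alpha}<\infty.
\]
Together with $\psi(x)\le e^{\alpha x}$ this yields
\begin{equation}\label{psib}
\int\psi(x)e^{b|x|}\dd x<\infty.
\end{equation}
Also $\int\psi>0$, by \eqref{gH}. The function $\psi_1(x)=\int_{x-1}^x\psi$ is continuous and at most $Ce_b(x)$. Since $e^{-\alpha x}g(x)$ is non-increasing,
\begin{equation}\label{gG}
g(x)\le e^\alpha\int_{x-1}^xg(y)\dd y=e^\alpha H\ast\psi_1(x)\le CG_b(x).
\end{equation}
Finally, let
\[
p(x)=e^{\alpha x}\P(A>e^x)=\int_{(0,\infty)}e^{-\alpha y}\mu_x(\dd y).
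\]
Then $p\le G_b$, because $\mu\le H$. Statement (a) says that $p(x+t)-p(x)=o(g(x))$ for every $t\in\R$, and (d) says that $p=o(g)$.

\emph{Each of {\rm(a)} and {\rm(d)} implies {\rm(b)}.} By \eqref{gG} and $G_b\in\mathcal C_b$, either statement gives $p(x+t)-p(x)=o(G_b(x))$. Take a sequence $x\to\infty$ along which $\mu_x/G_b(x)\to\nu$ and $p(x)/G_b(x)\to c$. The identity
\[
\int_{(t_1,t_2]}e^{-\alpha y}\mu_x(\dd y)=e^{-\alpha t_1}p(x+t_1)-e^{-\alpha t_2}p(x+t_2)
\]
shows that $\nu=\alpha c\,\ell$. So condition (iii) of Theorem \ref{line} holds.

\emph{Consequences of {\rm(b)}.} The function $u$ is now flat. By \eqref{gH}, \eqref{potter}, \eqref{psib} and dominated convergence, for every bounded interval $I$,
\[
\frac1{u(x)}\int_{x+I}g(y)\dd y=\int\psi(y)\frac{H(x-y+I)}{u(x)}\dd y\to\ell(I)\int\psi.
\]
Take $I=[-\delta,0]$ and $I=[0,\delta]$, use the monotonicity of $e^{-\alpha x}g(x)$, and let $\delta\to0$. This gives $g\sim u\int\psi$, which is \eqref{asym} and implies (c).

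Next, every sequence tending to infinity has a subsequence along which $\mu_x/u(x)\to c\,\ell$ for some $c\ge0$, and $c=0$ if $\theta=1$. By \eqref{potter}, along this subsequence $p(x+t)/u(x)\to c/\alpha$ for every $t$. This proves (a), and also (d) when $\theta=1$.

\emph{Statement {\rm(c)} implies {\rm(b)} in cases {\rm(i)} and {\rm(ii)}.} The moments of $R$ show that the index is $-\alpha$, so $g$ is flat. As $\psi_1$ is bounded away from zero on some interval, the equality in \eqref{gG} gives $u=O(g)$.

Let $\eta$ be a limit point of $H_x/g(x)$. Let $0\le\phi\in C_c(\R)$ and put $w=\eta\ast\phi$, a bounded continuous function. Divide $g\ast\phi=\psi\ast(H\ast\phi)$ by $g(x)$ and use \eqref{potter} and \eqref{psib}. We get
\[
\psi\ast w\equiv\int\phi.
\]
Suppose that $\theta=1$. Fatou's lemma gives $\mu\ast w\le w$, while $\psi\ast(w-\mu\ast w)=0$. Hence $w=\mu\ast w$, and since $w$ is bounded, it is constant by Deny's theorem. Suppose that $\theta<1$. Then \eqref{mellin} holds for $s=\alpha+i\tau$, and its right side equals $s^{-1}(1-\E A^s)\E R^s\ne0$. So $w$ is constant by Wiener's theorem.

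In both cases $w\equiv\int\phi/\int\psi$. Thus $H_x/g(x)\to\ell/\int\psi$, and condition (i) of Theorem \ref{line} follows.
\end{proof}

We now allow the perturbation to contribute to the tail.

\begin{theorem}\label{heavy}
Assume that $\E A^\alpha=1$, that $\mu(x+Q)=o(u(x))$ as $x\to\infty$, and that $\E B^s<\infty$ for some $s>0$. Then $\P(R>x)$ is regularly varying with index $-\alpha$ if and only if
\begin{equation}\label{Bsmall}
\P(B>x)=o(\P(R>x)).
\end{equation}
This is always the case when $x^\alpha\P(B>x)$ is slowly varying.
\end{theorem}

\begin{proof}
Write $\overline R(x)=\P(R>x)$. For $N>0$, the events $\{A\le N,AR>x\}$ and $\{B>x,R\le x/N\}$ are disjoint, and each implies $\Psi(R)>x$. Therefore
\[
\overline R(x)\ge\E\big[\overline R(x/A);0<A\le N\big]+\P(B>x)\big(1-\overline R(x/N)\big).
\]
If $\overline R$ is regularly varying with index $-\alpha$, Fatou's lemma gives
\[
\limsup_{x\to\infty}\P(B>x)/\overline R(x)\le1-\E[A^\alpha;A\le N],
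\]
and \eqref{Bsmall} follows. If $x^\alpha\P(B>x)$ is slowly varying, then $\iota=\liminf\overline R(x)/\P(B>x)$ satisfies $\iota\ge\iota\,\E[A^\alpha;A\le N]+1$ for all $N$. So $\iota=\infty$, which is again \eqref{Bsmall}.

Assume now \eqref{Bsmall}. By (A-2) there is $q>1$ with $\P(A>q)>0$, and $\overline R(qx)\ge\P(A>q)\overline R(x)$. Together with monotonicity this gives $g(y)\le Ce^{\Lambda|x-y|}g(x)$ for some $\Lambda$ and all $x,y$. For $a=\Lambda+1$, the function $\psi\ast G_a=g\ast e_a$ therefore lies between two positive multiples of $g$. Apply \eqref{UI} with $D_N=[N,\infty)$ and convolve with $\psi$. The result is
\begin{equation}\label{bigA}
\lim_{N\to\infty}\sup_{x>0}\frac{\P(A\ge e^N,\,AR>x)}{\overline R(x)}=0.
\end{equation}

By Helly's theorem, every sequence tending to infinity has a subsequence $(x_n)$ such that $\overline R(tx_n)/\overline R(x_n)\to T(t)$ for all $t>0$, where $T$ is finite and non-increasing. By \eqref{bigA} and bounded convergence,
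\[
\P(AR>tx_n)/\overline R(x_n)\to T_1(t):=\E[T(t/A);A>0].
\]
For $\delta\in(0,1)$ we have
\[
\P(AR>x)\le\overline R(x)\le\P(AR>(1-\delta)x)+\P(B>\delta x),
\]
and the last term is $o(\overline R(x))$. Hence $T_1(t)\le T(t)\le T_1((1-\delta)t)$, so $T=T_1$ almost everywhere. Apply Deny's theorem to $e^{\alpha y}T(e^y)\dd y$. The equation $\widehat\mu(-s)=1$ has the root $0$ and at most one other, which is at least $\alpha$. Since $T$ is non-increasing and $T(1)=1$, we obtain
\[
T(t)=(1-c)t^{-\alpha}+c\qquad\mbox{for some }c\in[0,1].
\]

It remains to exclude $c>0$. Define $c(x)$ by $\overline R(ex)/\overline R(x)=(1-c(x))e^{-\alpha}+c(x)$. Along every subsequence as above,
\[
c(x_n)\to c,\qquad c(ex_n)\to\vartheta(c):=\frac c{c+(1-c)e^{-\alpha}}.
\]
The function $\vartheta$ is increasing, and $\vartheta(c)>c$ on $(0,1)$. So for fixed $c_0\in(0,1)$ and all large $x$, the inequality $c(x)\ge c_0$ implies $c(ex)\ge c_0$. If some limit $c$ were positive, there would thus be $x_0$ with $c_*=\liminf_jc(e^jx_0)>0$. Then $c_*\ge\vartheta(c_*)$, so $c_*=1$ and $\overline R(e^{j+1}x_0)/\overline R(e^jx_0)\to1$. This is impossible, because $R$ has a finite moment of positive order.
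\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $x$ and put
\[
v(z)=\frac{e_a(x-z)}{G_a(x)},\qquad h(y)=\frac{G_a(x-y)}{G_a(x)}=\int v(y+z)H(\dd z).
\]
Then $v,h\in\mathcal C_a$, $h(0)=1$, and $\int h\,\dd\mu\le1$ by \eqref{Geq}. We have to bound $\int_Dh\,\dd\mu$.

A \emph{word} is a finite sequence $(y_1,\dots,y_k)$ of elements of $\G$, with $k\ge0$. We write $S_m=y_1+\dots+y_m$. Let $\mathbf P$ be the measure on words which on $\G^k$ equals
\[
v(S_k)\,\mu(\dd y_1)\cdots\mu(\dd y_k).
\]
Its total mass is $h(0)=1$, and it is invariant under permutations of the letters. We denote its expectation by $\mathbf E$. Summing over the letters after the $m$th shows that, on $\{k\ge m\}$,
\begin{equation}\label{marg}
(y_1,\dots,y_m)\ \mbox{ has the law }\ h(S_m)\,\mu(\dd y_1)\cdots\mu(\dd y_m).
\end{equation}
In particular, $\int_Dh\,\dd\mu=\mathbf P(k\ge1,\,y_1\in D)$.

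Call a word $r$ of length $n$ \emph{short} if $n<1/c$, and \emph{long} otherwise. For a long word let $q(r)$ be the $\lceil cn\rceil$th largest of the values of $h$ at its letters, counted with multiplicity. Put $\beta=4^{4/c}$ and
\[
W(z,r)=\begin{cases}1,&r\mbox{ short},\\ \mathbf 1_{\{q(r)\ge\beta\}}\min\{1,q(r)/h(z)\},&r\mbox{ long}.\end{cases}
\]
For a word $(y_1,\dots,y_k)$ and $0\le m\le k$, write $r_m=(y_{m+1},\dots,y_k)$.

\emph{Step 1: discarding the extreme letters.} If $W(y_1,r_1)\ne1$, then either $h(y_1)<\beta$, or $r_1$ is long and $h(y_1)>q(r_1)$. By \eqref{marg},
\[
\mathbf P(y_1\in D,\,h(y_1)<\beta)\le\beta\mu(D).
\]
In the second case put $n=k-1$. Fewer than $\lceil cn\rceil$ of the other letters then have an $h$-value as large as that of $y_1$. In any word, at most $\lceil cn\rceil$ positions have this property. By permutation invariance, its conditional probability given $k$ is at most $\lceil cn\rceil/k\le2c$. Hence
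\begin{equation}\label{step1}
\int_Dh\,\dd\mu\le\beta\mu(D)+2c+\mathbf E[W(y_1,r_1);\,k\ge1,\,y_1\in D].
\end{equation}

\emph{Step 2: replacing the first letter by a path.} Fix a word $r$ and let $\Sigma r$ be the sum of its letters. The function $z\mapsto v(z+\Sigma r)W(z,r)$ either vanishes identically or belongs to $\mathcal C_{2a}$. By \eqref{dom}, the last term of \eqref{step1} is at most
\[
\eps\sum_{n\ge0}\int_{\G^n}\int_\G v(z+\Sigma r)W(z,r)\,H(\dd z)\,\mu^{\otimes n}(\dd r)
=\eps\,\mathbf E\sum_{m=0}^kW(S_m,r_m).
\]
The equality comes from expanding $H=\sum_m\mu^{\ast m}$ and concatenating the two words. It remains to show that
\begin{equation}\label{mult}
\mathbf E\sum_{m=0}^kW(S_m,r_m)\le\frac{28}{c^2}.
\end{equation}
Recall that $W\le1$. There are at most $2/c$ indices $m$ with $r_m$ short, and at most $9/c$ with $m<8/c$. Call any other index $m$ \emph{poor} if fewer than $cm/2$ of the numbers $h(y_1),\dots,h(y_m)$ are at least $q(r_m)$, and \emph{rich} otherwise.

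\emph{Step 3: poor indices.} Fix a word of length $k$ and rank its letters by decreasing value of $h$, breaking ties arbitrarily. Then permute the letters uniformly at random; this operation preserves $\mathbf P$. Put $n=k-m$ and $N_0=\lceil3ck/4\rceil$. The letters with $h\ge q(r_m)$ are the $N$ top-ranked ones, for some random $N$.

Suppose that $m$ is poor. If $N\ge N_0$, the first $m$ positions hold fewer than $cm/2$ of the top $N_0$ letters, while the expected number is at least $3cm/4$. If $N<N_0$, the last $n$ positions hold at least $cn$ of the top $N_0-1$ letters, while the expected number is less than $3cn/4$. By Hoeffding's inequality, $m$ is poor with probability at most $e^{-c^2m/8}+e^{-c^2n/8}$. Summing over $1\le m<k$, the expected number of poor indices is at most $16/c^2$.

\emph{Step 4: rich indices.} Let $m$ be rich and $W(S_m,r_m)\ne0$. Then $2^i\beta\le q(r_m)<2^{i+1}\beta$ for some $i\ge0$. Consequently
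\[
W(S_m,r_m)\le2^{i+1}\beta/h(S_m),
\]
and at least $cm/2$ of the letters $y_1,\dots,y_m$ lie in $\{h\ge2^i\beta\}$. By Markov's inequality this set has $\mu$-measure at most $(2^i\beta)^{-1}$. So the set of such $m$-tuples has $\mu^{\otimes m}$-measure at most $2^m(2^i\beta)^{-cm/2}$. The factor $h(S_m)$ in \eqref{marg} cancels, and since $cm\ge8$,
\begin{align*}
\mathbf E[W(S_m,r_m);\,m\mbox{ rich}]&\le2^{m+1}\sum_{i\ge0}(2^i\beta)^{1-cm/2}\le2^{m+1}\sum_{i\ge0}(2^i\beta)^{-cm/4}\\
&\le2^{m+2}\beta^{-cm/4}=2^{2-m}.
\end{align*}
The sum of these bounds over $m\ge8$ is less than $1$.

Altogether, the left side of \eqref{mult} is at most $11/c+16/c^2+1\le28/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
\emph{Each of {\rm(ii)} and {\rm(iv)} implies {\rm(iii)}.} Fix any $b>0$. Since $\mu\le H$, $u\le e^bG_b$ and $G_b\in\mathcal C_b$, the measures $\mu_x/G_b(x)$ are relatively compact. Under (ii) their limit points are translation invariant. Under (iv) they vanish.

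\emph{Statement {\rm(iii)} implies {\rm(i)}.} Fix $a\in(0,s_0]$ with $2a<b$ and write $G=G_a$. The main task is to prove that $G$ is flat. Since $\widehat\mu(a)>1$,
\begin{equation}\label{esmall}
e^{ax}G(x)\ge\int_{(-\infty,x]}e^{az}H(\dd z)\to\infty\qquad\mbox{as }x\to\infty.
\end{equation}
Let $\chi(y)=\max\{1-|y|,0\}$. For a positive integer $N$ put
\[
\sigma_N(y)=\sum_{j\ge N}\chi(y-j),\qquad T_N(x)=\int\sigma_N(y)G(x-y)\mu(\dd y).
\]
Fix $t\in\G$ and let $K=[-1-|t|,1+|t|]$. Constants below may depend on $t$, but not on $x$, $j$ or $N$. We claim that there are $\eps_N\to0$ such that, for all $x$,
\begin{equation}\label{shift}
|T_N(x+t)-T_N(x)|\le\eps_NG(x)+\int_{N+K}G(x+t-y)\mu(\dd y).
\end{equation}

Indeed, $T_N(x+t)-T_N(x)$ equals
\[
\int\big(\sigma_N(y)-\sigma_N(y-t)\big)G(x+t-y)\mu(\dd y)+\sum_{j\ge N}\int\chi(y)G(x-j-y)(\mu_{j+t}-\mu_j)(\dd y).
\]
The first integral is bounded by the last term of \eqref{shift}. The functions $y\mapsto\chi(y)G(x-j-y)/G(x-j)$ are supported in $[-1,1]$, uniformly bounded and uniformly Lipschitz. So by (iii) and the Arzel\`a--Ascoli theorem there are positive numbers $\delta_j\downarrow0$ such that the $j$th term of the sum has modulus at most
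\[
C\,G(x-j)\min\{\delta_j^2G_b(j),\,\mu(j+K)\}.
\]
Let $J_N=\{j\ge N:\mu(j+K)\le\delta_jG_b(j)\}$ and $D_N=\bigcup_{j\in J_N}(j+K)$. The terms with $j\notin J_N$ contribute at most
\[
C\delta_N\sum_jG(x-j)\mu(j+K)\le C\delta_N\,\mu\ast G(x)\le C\delta_NG(x).
\]
The terms with $j\in J_N$ contribute at most $C\int_{D_N}G(x-y)\mu(\dd y)$. For $\Phi\in\mathcal C_{2a}$, using $b>2a$,
\[
\int_{D_N}\Phi\,\dd\mu\le C\delta_N\sum_j\Phi(j)G_b(j)=C\delta_N\int\sum_j\Phi(j)e^{-b|j-z|}H(\dd z)\le C\delta_N\int\Phi\,\dd H.
\]
Since $\mu(D_N)\to0$, \eqref{UI} applies and proves \eqref{shift}.

Now let $x_n\to\infty$. After passing to a subsequence, $G(x_n+\cdot)/G(x_n)$ converges locally uniformly to some $w\in\mathcal C_a$ with $w(0)=1$. By Fatou's lemma, $\mu\ast w\le w$. The function $(1-\sigma_N(y))e^{a|y|}$ is $\mu$-integrable. So \eqref{Geq}, \eqref{esmall} and dominated convergence give
\[
\frac{T_N(x_n+t)}{G(x_n)}\to w(t)-\int(1-\sigma_N(y))w(t-y)\mu(\dd y).
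\]
Divide \eqref{shift} at $x=x_n$ by $G(x_n)$, and let first $n\to\infty$ and then $N\to\infty$. The last term disappears because $\mu\ast w(t)<\infty$. As $t$ was arbitrary, $w-\mu\ast w$ is a constant $\Delta\ge0$.

Iteration gives $w\ge\Delta\sum_{i\ge0}\theta^i$. If $\theta=1$, then $\Delta=0$, and we put $w_0=w$. If $\theta<1$, we put $w_0=w-\Delta/(1-\theta)$. In both cases $w_0\ge0$ and $\mu\ast w_0=w_0$. By Deny's theorem, $w_0$ is a mixture of functions $e^{st}$ with $\widehat\mu(-s)=1$. By \eqref{norm} and convexity, such $s$ is either $0$ or larger than $s_0$. The second possibility is excluded by $w(t)\le e^{a|t|}$. Therefore $w\equiv1$, and $G$ is flat.

Let $\eta$ be a limit point of the relatively compact family $H_x/G(x)$. By \eqref{potter} with $\delta=a/2$, we have $\eta\ast e_a\equiv1$. Up to a constant factor, $e_a$ is a fundamental solution of $\phi\mapsto a^2\phi-\phi''$ on $\R$, and of $\phi\mapsto2\cosh(a)\phi-\phi(\cdot+1)-\phi(\cdot-1)$ on $\Z$. Applying this operator gives $\eta=\ell/\int e_a\,\dd\ell$. This proves (i).

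\emph{Statement {\rm(i)} implies {\rm(ii)}, and also {\rm(iv)} if $\theta=1$.} The function $u$ is flat. Since $H=\delta_0+\mu\ast H$ and $H\ge\delta_0$, for $x>N$ we have
\[
u(x)\ge\int_{[-N,N]}u(x-y)\mu(\dd y)+\mu(x+Q).
\]
Thus $\limsup\mu(x+Q)/u(x)\le1-\theta$. For $\theta=1$ this gives (iv), and then (ii).

Let $\theta<1$, so that $H$ is finite. Let $\nu$ be a limit point of $\mu_x/u(x)$; then $\nu\le\ell$. Take $\phi\in C_c(\G)$ with $\int\phi\,\dd\ell=0$ and put $w=H\ast\phi$. This function is continuous and $\ell$-integrable, and $|w(z)|\le Ce^{s_0z}$. By (i), $w=o(u)$ at $+\infty$. Since $w=\phi+\mu\ast w$,
\[
\int w(x-y)\mu(\dd y)=o(u(x)).
\]
The part of this integral over $y<x-N$ is at most $u(x)\sup_{z>N}|w(z)|/u(z)$ in modulus, because $\mu\ast u\le u$. The part over $y>x+N$ is at most $Ce^{-s_0N/2}u(x)$, by $\mu\le H$ and \eqref{potter}. Letting $x\to\infty$ along the sequence defining $\nu$, and then $N\to\infty$, we get
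\[
\nu\ast H\ast\phi(0)=\int w(-y)\nu(\dd y)=0.
\]
This holds for all such $\phi$, so $\nu\ast H$ is a multiple of $\ell$. Then so is $\nu=\nu\ast H-\nu\ast H\ast\mu$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corseq}]
The radius $\gamma$ is finite, since $u_{nj}\ge f_j^n$. If $u_{n+1}/u_n$ converges, its limit is $1/\gamma$. For $z>0$, the series $\sum u_nz^n$ converges exactly when $\sum f_nz^n<1$. Hence $\mu(\{n\})=f_n\gamma^n$ defines a measure of mass at most $1$ which satisfies \eqref{norm}, and $H(\{n\})=u_n\gamma^n$. Convergence of the ratio is statement (i) of Theorem \ref{line} for this measure. The condition $\gamma f_{n+1}-f_n=o(u_n)$ follows from (ii) and implies (iii). The condition $f_n=o(u_n)$ is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $K$ be compact and let $Q^\circ$ be the interior of $Q$ in $\G$. The support of $H$ is $\G$, and the functions $z\mapsto\sum_{n\le N}\mu^{\ast n}(Q^\circ-z)$ are lower semicontinuous. So one of them is bounded away from zero on $K$. Since $H\ast\mu^{\ast n}\le H$, it follows that
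\[
H(x+K)\le C_Ku(x),\qquad x\in\G.
\]
Therefore the measures $H_x/u(x)$ are relatively compact, and $u(y)\le Ce^{\Lambda|x-y|}u(x)$ for some $\Lambda$. For $a=\Lambda+1$, the function $G_a$ lies between two positive multiples of $u$.

Assume (i), and let $D_N$ be the union of the cubes $j+Q$ with $j\in\Z^d$, $|j|>N$. Then \eqref{UI} gives
\[
\lim_{N\to\infty}\sup_x\frac1{u(x)}\int_{D_N}u(x-y)\mu(\dd y)=0.
\]
For $\phi\in C_c(\G)$ we have $|H\ast\phi|\le Cu$. So we may divide
\[
H\ast\phi(x)=\phi(x)+\int H\ast\phi(x-y)\mu(\dd y)
\]
by $u(x)$ and pass to the limit along the sequence defining $\eta$. This yields $\eta\ast\phi(0)=\eta\ast\mu\ast\phi(0)$, which is (ii).

Conversely, suppose that $\mu(x+Q)\ge cu(x)$, with $c>0$, along a sequence with $|x|\to\infty$. We may assume that $H_x/u(x)\to\eta$ along it. Take $0\le\phi\in C_c(\G)$ with $\phi\ge1$ on $-Q$. For fixed $N$ and large $|x|$,
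\[
H\ast\phi(x)\ge\int_{|y|\le N}H\ast\phi(x-y)\mu(\dd y)+\mu(x+Q).
\]
Hence $\eta\ast\phi(0)\ge\eta\ast\mu\ast\phi(0)+c$, and (ii) fails.

Under the last hypothesis of the theorem, Deny's theorem shows that the solutions of $\eta\ast\mu=\eta$ are exactly the multiples of $\ell$. The normalization $H_x(Q)/u(x)=1$ then identifies every such limit point as $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular variation}. Cambridge University Press, Cambridge, 1989.

\bibitem{BE51}
N.~G. de Bruijn and P.~Erd\H{o}s.
Some linear and some quadratic recursion formulas, I and II.
\emph{Indag. Math.}, 13:374--382, 1951, and 14:152--163, 1952.

\bibitem{BE53}
N.~G. de Bruijn and P.~Erd\H{o}s.
On a recursion formula and on some Tauberian theorems.
\emph{J. Research Nat. Bur. Standards}, 50:161--164, 1953.

\bibitem{CD}
F.~Caravenna and R.~Doney.
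Local large deviations and the strong renewal theorem.
\emph{Electron. J. Probab.}, 24, paper no.~72, 2019.

\bibitem{CNW}
J.~Chover, P.~Ney and S.~Wainger.
Functions of probability measures.
\emph{J. Analyse Math.}, 26:255--302, 1973.

\bibitem{DD}
E.~Damek and P.~Dyszewski.
Iterated random functions and regularly varying tails.
\emph{J. Difference Equ. Appl.}, 24:1503--1520, 2018.

\bibitem{DK18}
E.~Damek and B.~Ko{\l}odziejek.
A renewal theorem and supremum of a perturbed random walk.
\emph{Electron. Commun. Probab.}, 23, 2018.

\bibitem{DK20}
E.~Damek and B.~Ko{\l}odziejek.
Stochastic recursions: between Kesten's and Grincevi\v{c}ius--Grey's assumptions.
\emph{Stochastic Process. Appl.}, 130:1792--1819, 2020.

\bibitem{Deny}
J.~Deny.
Sur l'\'equation de convolution $\mu=\mu\ast\sigma$.
\emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel}, 4, exp.~no.~5, 1959--1960.

\bibitem{Eri}
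K.~B. Erickson.
Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.}, 151:263--291, 1970.

\bibitem{Gar63}
A.~M. Garsia.
Some Tauberian theorems and the asymptotic behavior of probabilities of recurrent events.
\emph{J. Math. Anal. Appl.}, 7:146--162, 1963.

\bibitem{GL}
A.~Garsia and J.~Lamperti.
A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.}, 37:221--234, 1962/63.

\bibitem{GOR}
A.~Garsia, S.~Orey and E.~Rodemich.
Asymptotic behavior of successive coefficients of some power series.
\emph{Illinois J. Math.}, 6:620--629, 1962.

\bibitem{Gol91}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JMRS}
M.~Jacobsen, T.~Mikosch, J.~Rosi\'nski and G.~Samorodnitsky.
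Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws.
\emph{Ann. Appl. Probab.}, 19:210--242, 2009.

\bibitem{Kes73}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem{Kev16}
P.~Kevei.
A note on the Kesten--Grincevi\v{c}ius--Goldie theorem.
\emph{Electron. Commun. Probab.}, 21, paper no.~51, 2016.

\bibitem{Kor05}
D.~A. Korshunov.
The critical case of the Cram\'er--Lundberg theorem on the asymptotic tail behavior of the maximum of a negative drift random walk.
\emph{Siberian Math. J.}, 46:1077--1081, 2005.

\bibitem{NS}
P.~Ney and F.~Spitzer.
The Martin boundary for random walk.
\emph{Trans. Amer. Math. Soc.}, 121:116--132, 1966.

\bibitem{Orey}
S.~Orey.
Strong ratio limit property.
\emph{Bull. Amer. Math. Soc.}, 67:571--574, 1961.

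\bibitem{Spi}
F.~Spitzer.
\emph{Principles of random walk}. Second edition, Springer, New York, 1976.

\bibitem{Uch}
K.~Uchiyama.
Green's functions for random walks on $\Z^N$.
\emph{Proc. London Math. Soc.}, 77:215--240, 1998.

\end{thebibliography}
\end{document}
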